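\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.15cm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddiv}{{\rm div}}

\begin{document}

\title[Simulated annealing with slowly growing potentials]
{Simulated annealing with slowly growing potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fournier, Monmarch\'e and Tardif \cite{fmt} on
simulated annealing in $\R^d$. Their three growth conditions are reduced to a single
differential inequality, under which one Lyapunov function shows that the paths are bounded.
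Convergence then follows from an $L^2$ estimate for the process killed outside a ball.
No earlier result on annealing is invoked.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Notation and main result}

Our setting is that of \cite{fmt}. We write $B(x,r)$ for the open ball with center $x$ and
radius $r$, and we set $B(r)=B(0,r)$ and $\N=\{0,1,2,\dots\}$.

\vip

\noindent {\bf Assumption} $(A)$. {\it The dimension $d$ is at least $2$. The potential
$U\in C^\infty(\R^d)$ has minimum value $0$ and tends to infinity at infinity.
The constant $c_*=\sup_{x,y}E(x,y)$ is finite, where $E(x,y)$ is the infimum of
$\max_{s\in[0,1]}U(p(s))-U(x)-U(y)$ over all continuous paths $p:[0,1]\to\R^d$ from $x$ to $y$.}

\vip

Given $x_0\in\R^d$, $c>0$, $\beta_0\geq 0$ and a Brownian motion $(B_t)_{t\geq0}$ in $\R^d$,
the annealing process is defined by
\begin{equation}\label{eds}
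X_t=x_0+B_t-\frac12\int_0^t\beta_s\nabla U(X_s)\dd s,\qquad
\beta_t=\beta_0+\frac{\log(1+t)}{c}.
\end{equation}
Three growth conditions are considered in \cite{fmt}.

\vip

\noindent {\bf Assumption} $(H_1(a))$. {\it For some $A_0\geq2$, we have
$x\cdot\nabla U(x)\geq a/\log|x|$ whenever $|x|\geq A_0$.}

\vip

\noindent {\bf Assumption} $(H_2(\alpha))$. {\it One can find $\delta_0>0$, radii
$0\leq a_1<b_1\leq a_2<b_2\leq\dots$ and numbers $\delta_i\geq\delta_0$ such that, for each
$i\geq1$, $b_i-a_i\geq\alpha\delta_i$ and $x\cdot\nabla U(x)\geq|x|/\delta_i$ whenever
$a_i\leq|x|\leq b_i$.}

\vip

A {\it ring} is a bounded open set $\cZ\subset\R^d$ diffeomorphic to $\{1<|x|<2\}$.
Its complement consists of a bounded component $\cZ^-$ and an unbounded component $\cZ^+$,
both closed. We call a sequence of rings $(\cZ_i)_{i\geq1}$ {\it exhausting} if
$\cup_{i\geq 1}\cZ_i^-=\R^d$ and $(\cZ_i^+)^c\subset\cZ_{i+1}^-$ for every $i\geq 1$.

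\vip

\noindent {\bf Assumption} $(H_3(\alpha,\xi))$. {\it One can find $\e_0>0$, an exhausting
sequence of rings $(\cZ_i)_{i\geq1}$ and numbers $u_i,v_i,\kappa_i$ such that, for each $i\geq1$,
$U=u_i$ on $\partial\cZ_i^-$, $U=v_i$ on $\partial\cZ_i^+$,
$v_i-u_i\geq\alpha\max\{1,\e_0\kappa_i\}$, and}
$$
0<|\nabla U|\leq\kappa_i\quad\hbox{\it and}\quad\Delta U\leq\xi|\nabla U|^2
\quad\hbox{\it on }\bar\cZ_i.
$$

The result we prove is \cite[Theorem 1]{fmt}.

\begin{thm}\label{mr}
Let $(A)$ hold, and let $c>c_*$, $\beta_0\geq0$ and $x_0\in\R^d$. Suppose that $U$ satisfies
$(H_1(a))$ with $a>c(d-2)/2$, or $(H_2(\alpha))$ with $\alpha>c$, or $(H_3(\alpha,\beta_0))$
with $\alpha>c$. Then \eqref{eds} has a pathwise unique solution, defined for all $t\geq0$,
and $U(X_t)\to0$ in probability as $t\to\infty$.
\end{thm}

Each of the three hypotheses turns out to imply the following one.

\vip

\noindent {\bf Assumption} $(H)$. {\it There exist $\gamma>c$, $K>0$ and a continuous function
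$W:\R^d\to\R_+$, tending to infinity at infinity and of class $C^2$ on the open set
$\cO=\{W\notin\N\}$, such that on $\cO$ we have $|\nabla W|\leq K$ and, for all $\beta\geq\beta_0$,}
\begin{equation}\label{key}
Q_\beta:=\Delta W-\beta\nabla U\cdot\nabla W+\gamma\beta|\nabla W|^2\leq Ke^{-\gamma\beta}.
\end{equation}

\begin{thm}\label{gen}
Let $(A)$ hold, and let $c>c_*$, $\beta_0\geq0$ and $x_0\in\R^d$. Under $(H)$, the conclusions
of Theorem \ref{mr} hold true.
\end{thm}

\subsection{Motivation and bibliography}

Simulated annealing looks for a global minimum of $U$ by a noisy gradient descent whose inverse
temperature $\beta_t$ slowly increases. On a compact manifold, Holley-Kusuoka-Stroock \cite{hks}
showed that it succeeds when $c>c_*$. In $\R^d$, the works of Chiang-Hwang-Sheu \cite{chs},
Royer \cite{r} and Miclo \cite{mic} require a fast growth of $U$. Zitt \cite{z} relaxed this
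requirement, and Theorem \ref{mr} reaches potentials as flat as $a\log\log|x|$.

\vip

The proof in \cite{fmt} imports two results of \cite{hks}, one on convergence and one on
trapping, by moving the problem to a large torus. It then shows that the paths are bounded,
separately under each hypothesis. This relies on pathwise comparisons with one-dimensional
diffusions and on repeated attempts at trapping the process. Asymptotics of Bessel processes
are needed under $(H_1)$. A random time change and an extension of $U$ outside each ring are
needed under $(H_3)$.

\vip

Fournier-Tardif \cite{ft} later proved convergence when $\int e^{-\alpha_0U}<\infty$ for some
$\alpha_0>0$, and Journel-Monmarch\'e \cite{jm} adapted their method to the kinetic case.
This condition fails for $a\log\log|x|$, so it does not cover Theorem \ref{mr}. It is also shown in
\cite[Proposition 2]{ft} that annealing succeeds on the event $\{\liminf_{t\to\infty}|X_t|<\infty\}$.
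That proof reworks the trapping estimate of \cite{hks} to make it uniform, and it leaves the
finiteness of the $\liminf$ to be checked.

\vip

Several of our ideas are borrowed. The separation between boundedness and local convergence
comes from \cite{fmt}. Section \ref{prel} is a stripped-down version of the method of
\cite{hks}, in which a Poincar\'e inequality proved along paths feeds a differential inequality
for an $L^2$ norm. Gibbs weights without normalization appear in the entropy computation of
\cite{ft}. A Poincar\'e inequality anchored at small balls around the minima is used by
Wang-Zhu \cite{wz}, who study finer questions for potentials growing at least quadratically.
The use of a Lyapunov function is in the spirit of Khasminskii \cite{k}. What we have not found
elsewhere is Assumption $(H)$ and the Lyapunov function of Section \ref{sh}, which replace the
three boundedness proofs of \cite{fmt}.

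\subsection{Comments on the assumptions}

Since $(\Delta-\beta\nabla U\cdot\nabla)e^{\gamma\beta W}=\gamma\beta Q_\beta e^{\gamma\beta W}$,
condition \eqref{key} says that $e^{\gamma\beta W}$ is almost superharmonic between two
consecutive integer levels of $W$. Each layer $\{n<W<n+1\}$ thus acts as a barrier of height
$\gamma$. Nothing is required where $W$ is an integer, and $W$ may be constant on large regions.

\vip

Under $(H_2)$ and $(H_3)$, the function $W$ increases by one across each annulus or ring.
Under $(H_1)$, it is a multiple of $\log\log|x|$, up to an additive constant. In that case,
the error allowed in \eqref{key} is what gives the threshold $c(d-2)/2$, which cannot be
lowered by \cite[Proposition 2]{fmt}.

\subsection{Main ideas of the proof}

Let $\tau_R$ be the exit time of $X$ from $B(R)$. We prove two facts.

\vip

(a) For all $R>|x_0|$ and $\e>0$, $\PR(\tau_R>t,\,U(X_t)\geq\e)\to0$ as $t\to\infty$.
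We work directly with the killed process. Only an upper bound on its density is wanted, so the
loss of mass does no harm, and the potential need not be modified.

\vip

(b) Under $(H)$, $\PR(\tau_R<\infty)\to0$ as $R\to\infty$. We compose $W$ with a smooth staircase
whose steps get steeper with time. Each step is a smoothed scale function of a Brownian motion
with drift $-\gamma\beta_t/2$. Along $X$, the resulting function has a drift at most of order
$e^{-(1-3\eta)\gamma\beta_t}$, with $\eta$ as small as we like. This is integrable in time because
$\gamma>c$. A single application of It\^o's formula then rules out both explosion and escape to infinity.

\vip

Besides It\^o's formula and local existence and uniqueness for \eqref{eds}, we only quote the
Poincar\'e inequality in a ball and the regularity of the Dirichlet Green function.

\subsection{Plan of the paper}

Section \ref{prel} proves (a). Section \ref{sh} proves (b) and Theorem \ref{gen}.
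Sections \ref{s1} and \ref{s23} deduce Theorem \ref{mr} by checking $(H)$.
Assumption $(A)$ is in force throughout.

\section{Preliminaries}\label{prel}

The drift in \eqref{eds} is smooth, so there is a pathwise unique solution up to the time
$\lim_{R\to\infty}\tau_R$, where $\tau_R=\inf\{t\geq0:|X_t|\geq R\}$. Its generator is
$\cL_t=\frac12(\Delta-\beta_t\nabla U\cdot\nabla)$.

\vip

We use the following textbook fact. Let $R>|x_0|$ and $D=B(R)$. For $t>0$, the measure
$\PR(\tau_R>t,\,X_t\in\dd x)$ has a density $f_t$ on $D$. The map $(t,x)\mapsto f_t(x)$ is of
class $C^{1,2}$ on $(0,\infty)\times\bar D$, and
\begin{equation}\label{fp}
\partial_tf_t=\tfrac12\ddiv(\nabla f_t+\beta_tf_t\nabla U)\quad\hbox{in }D,
\qquad f_t=0\quad\hbox{on }\partial D.
\end{equation}
Indeed, $f$ is the Green function, with pole at $(0,x_0)$, of this Dirichlet problem with smooth
coefficients in a smooth cylinder, see \cite[Chapter 3, Section 7]{f} and
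\cite[Chapter IV, Section 16]{lsu}. No quantitative bound on $f$ is taken from these references.

\vip

The constant $c_*$ enters only through the next lemma. Integrals in space are with respect to
the Lebesgue measure.

\begin{lem}\label{poinc}
Fix $R>0$ and $\eta>0$. There is $C>0$ such that, for every $\beta\geq0$ and every compactly
supported Lipschitz function $h:\R^d\to\R$,
$$
\int_{B(R)}h^2e^{-\beta U}\leq Ce^{(c_*+2\eta)\beta}\int_{\R^d}|\nabla h|^2e^{-\beta U}
+Ce^{3\eta\beta}\Big(\int_{\R^d}|h|e^{-\beta U}\Big)^2.
$$
\end{lem}

\begin{proof}
By mollification, we may take $h\in C^1_c(\R^d)$. By compactness, it is enough to find, for each
$x\in\R^d$, some $r>0$ such that the statement holds with $B(x,r)$ in place of $B(R)$.

\vip

Let $x_*$ be a zero of $U$. Since $E(x,x_*)\leq c_*$, some path $p$ goes from $x$ to $x_*$ inside
the open set $G=\{U<U(x)+c_*+\eta\}$, and we may take $p$ of class $C^1$. Choose $r>0$ so small
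that $B(p(s),r)\subset G$ for all $s\in[0,1]$, that $U\geq U(x)-\eta$ on $B(x,r)$, and that
$U\leq\eta$ on $D_*=B(x_*,r)$. For $|z|<r$,
$$
h(x+z)^2\leq2h(x_*+z)^2+2\|p'\|_\infty^2\int_0^1|\nabla h(p(s)+z)|^2\dd s.
$$
We integrate in $z$ and use the Poincar\'e inequality in the ball $D_*\subset G$, namely
$\int_{D_*}h^2\leq C\int_{D_*}|\nabla h|^2+|D_*|^{-1}(\int_{D_*}h)^2$. With another constant $C$,
still independent of $h$, this gives
$$
\int_{B(x,r)}h^2\leq C\int_G|\nabla h|^2+C\Big(\int_{D_*}|h|\Big)^2.
$$
Now multiply by $\omega=e^{-\beta(U(x)-\eta)}$. The result follows, because $\omega\geq e^{-\beta U}$
on $B(x,r)$, $\omega\leq e^{(c_*+2\eta)\beta}e^{-\beta U}$ on $G$, $\omega\leq e^{\eta\beta}$, and
$1\leq e^{\eta\beta}e^{-\beta U}$ on $D_*$.
\end{proof}

\begin{prop}\label{loc}
If $c>c_*$, then $\lim_{t\to\infty}\PR(\tau_R>t,\,U(X_t)\geq\e)=0$ for all $R>|x_0|$ and $\e>0$.
\end{prop}

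\begin{proof}
Fix $\eta>0$ with $c_*+2\eta<c$ and $3\eta<\e$, and let $C$ be given by Lemma \ref{poinc}.
With $D$ and $f$ as in \eqref{fp}, set, for $t>0$,
$$
h_t=f_te^{\beta_tU}\qquad\hbox{and}\qquad
\phi(t)=\int_Df_t^2e^{\beta_tU}=\int_Dh_t^2e^{-\beta_tU}.
$$
Equation \eqref{fp} reads $2\partial_tf_t=\ddiv(e^{-\beta_tU}\nabla h_t)$, and $h_t=0$ on
$\partial D$. An integration by parts thus yields
$$
\phi'(t)=-\int_D|\nabla h_t|^2e^{-\beta_tU}+\beta_t'\int_DUh_t^2e^{-\beta_tU}.
$$
Lemma \ref{poinc} applies to $h_t$, extended by $0$ outside $D$, and
$\int_D|h_t|e^{-\beta_tU}=\int_Df_t\leq1$. Hence, with $M=\max_{\bar D}U$ and
$k_t=C^{-1}e^{-(c_*+2\eta)\beta_t}$,
$$
\phi'(t)\leq-k_t\big(\phi(t)-Ce^{3\eta\beta_t}\big)+\frac{M}{c(1+t)}\phi(t).
$$
Since $c_*+2\eta<c$, we have $(1+t)k_t\to\infty$. So there is $t_0>0$ such that
$M/[c(1+t)]\leq k_t/2$ for all $t\geq t_0$. For such $t$, we have $\phi'(t)\leq0$ as soon as
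$\phi(t)\geq2Ce^{3\eta\beta_t}$. As $\beta_t$ increases, this forces
$\phi(t)\leq\max\{\phi(t_0),2Ce^{3\eta\beta_t}\}$ for all $t\geq t_0$. By the Cauchy-Schwarz inequality,
$$
\PR(\tau_R>t,\,U(X_t)\geq\e)^2=\Big(\int_{D\cap\{U\geq\e\}}f_t\Big)^2
\leq|D|e^{-\e\beta_t}\phi(t),
$$
which tends to $0$ because $3\eta<\e$.
\end{proof}

\section{Proof under $(H)$}\label{sh}

The following proposition does not use that $c>c_*$.

\begin{prop}\label{bdd}
Under $(H)$, $\lim_{R\to\infty}\PR(\tau_R<\infty)=0$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1/3)$ such that $q=(1-3\eta)\gamma/c>1$. Below, $C$ may change from line to line,
but it does not depend on $\lambda$, $t$, $x$ or $R$.

\vip

{\it Step 1.} We build the staircase. Take a smooth $\rho:[0,1]\to[0,1]$ which vanishes near $0$
and near $1$, equals $1$ on $[\eta,1-\eta]$ and is nonincreasing on $[\eta,1]$.
For $\lambda\geq0$, let
$$
Z_\lambda=\int_0^1\rho(z)e^{\lambda z}\dd z\geq\int_{1-2\eta}^{1-\eta}e^{\lambda z}\dd z
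\geq\eta e^{(1-2\eta)\lambda},
$$
and define $\psi_\lambda:\R_+\to\R_+$ by
$$
\psi_\lambda(n+w)=n+\frac1{Z_\lambda}\int_0^w\rho(z)e^{\lambda z}\dd z,
\qquad n\in\N,\quad w\in[0,1].
$$
This function is jointly smooth in $\lambda$ and its argument. It equals $n$ on a neighborhood
of each $n\in\N$, and this neighborhood does not depend on $\lambda$. We claim that
\begin{equation}\label{psi}
0\leq\psi_\lambda'\leq Ce^{2\eta\lambda},\qquad
\psi_\lambda''-\lambda\psi_\lambda'\leq Ce^{-(1-3\eta)\lambda},\qquad
\partial_\lambda\psi_\lambda\leq0.
\end{equation}
It suffices to check this for $w\in[0,1]$. The first bound holds because
$\psi_\lambda'(w)=\rho(w)e^{\lambda w}/Z_\lambda\leq e^\lambda/Z_\lambda$. For the second one,
$\psi_\lambda''(w)-\lambda\psi_\lambda'(w)=\rho'(w)e^{\lambda w}/Z_\lambda$ is nonpositive if
$w\geq\eta$, and is at most $\|\rho'\|_\infty e^{\eta\lambda}/Z_\lambda$ otherwise. Finally, if
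$\bar z_\lambda$ is the mean of the probability density $\psi'_\lambda$ on $[0,1]$, then
$\partial_\lambda\psi_\lambda(w)=\int_0^w(z-\bar z_\lambda)\psi_\lambda'(z)\dd z$. As a function of $w$,
this vanishes at $0$ and $1$, is nonincreasing before $\bar z_\lambda$ and nondecreasing after.
It is therefore nonpositive.

\vip

{\it Step 2.} Set $\lambda_t=\gamma\beta_t$ and
$$
F(t,x)=\psi_{\lambda_t}(W(x))\geq\lfloor W(x)\rfloor\geq0.
$$
If $x\notin\cO$, then $F$ is constant on $\R_+\times V$ for some neighborhood $V$ of $x$, by continuity
of $W$. Hence $F$ is of class $C^{1,2}$ on $\R_+\times\R^d$, and its derivatives vanish outside
$\R_+\times\cO$. On $\R_+\times\cO$, we have $\partial_tF\leq0$ by \eqref{psi}, since $\lambda_t$ increases.
Moreover, by \eqref{psi} and $(H)$,
\begin{align*}
2\cL_tF&=\psi_{\lambda_t}'(W)\,Q_{\beta_t}
+\big[\psi_{\lambda_t}''(W)-\lambda_t\psi_{\lambda_t}'(W)\big]|\nabla W|^2\\
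&\leq CKe^{-(1-2\eta)\lambda_t}+CK^2e^{-(1-3\eta)\lambda_t}.
\end{align*}
Since $e^{-\lambda_t}\leq(1+t)^{-\gamma/c}$, we conclude that
$\partial_tF+\cL_tF\leq C(1+t)^{-q}$ on $\R_+\times\R^d$.

\vip

{\it Step 3.} For $R>|x_0|$ and $t\geq0$, It\^o's formula gives
$$
\PR(\tau_R\leq t)\min_{|x|=R}\lfloor W(x)\rfloor\leq\E[F(t\land\tau_R,X_{t\land\tau_R})]
\leq F(0,x_0)+\frac{C}{q-1}.
$$
We let $t\to\infty$ and then $R\to\infty$, recalling that $W$ tends to infinity at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
By Proposition \ref{bdd}, there is a.s. some $R$ with $\tau_R=\infty$. In particular, the
pathwise unique local solution is global. For $\e>0$ and $R>|x_0|$, Proposition \ref{loc} gives
$\limsup_{t\to\infty}\PR(U(X_t)\geq\e)\leq\PR(\tau_R<\infty)$, and the right-hand side tends to $0$
as $R\to\infty$.
\end{proof}

\section{Proof under $(H_1)$}\label{s1}

\begin{proof}[Proof of Theorem \ref{mr} under $(H_1(a))$ with $a>c(d-2)/2$]
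We check $(H)$. Choose $\gamma>c$ such that $m=a/\gamma-(d-2)/2$ is positive. Set $W(x)=0$ if
$|x|\leq A_0$, and
$$
W(x)=m(\log\log|x|-\log\log A_0)\quad\hbox{if }|x|>A_0.
$$
Then $\cO\subset\{|x|>A_0\}$. On the latter set, with $\ell=\log|x|\geq\log2$,
$$
\nabla W=\frac{m\,x}{|x|^2\ell}\qquad\hbox{and}\qquad
\Delta W=\frac{m}{|x|^2\ell}\Big(d-2-\frac1\ell\Big).
$$
So $\nabla W$ is bounded there. By $(H_1(a))$ and since $a-\gamma m=\gamma(d-2)/2$,
$$
Q_\beta\leq\frac{m}{|x|^2\ell}\Big(d-2-\frac{(a-\gamma m)\beta}{\ell}\Big)
=\frac{m(d-2)}{\ell}\,e^{-2\ell}\Big(1-\frac{\gamma\beta}{2\ell}\Big).
$$
This is nonpositive if $2\ell\leq\gamma\beta$, and is at most $m(d-2)e^{-\gamma\beta}/\log2$ otherwise.
Hence $(H)$ holds and Theorem \ref{gen} applies.
\end{proof}

\section{Proofs under $(H_2)$ and $(H_3)$}\label{s23}

In both cases, $W$ is a sum of one step per ring.

\begin{lem}\label{rings}
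Let $(\cZ_i)_{i\geq1}$ be an exhausting sequence of rings. For each $i\geq 1$, let $W_i:\R^d\to[0,1]$
be continuous, equal to $0$ on $\cZ_i^-$, equal to $1$ on $\cZ_i^+$ and of class $C^2$ on $\cZ_i$.
Suppose that there are $\theta>c$, $\sigma\geq0$ and $L>0$ such that, for all $i\geq1$ and $\beta\geq\beta_0$,
$$
|\nabla W_i|\leq L\quad\hbox{and}\quad
\Delta W_i-\beta\nabla U\cdot\nabla W_i\leq(\sigma-\theta\beta)|\nabla W_i|^2\quad\hbox{on }\cZ_i.
$$
Then $(H)$ holds.
\end{lem}

\begin{proof}
Set $W=\sum_{i\geq1}W_i$. The bounded open sets $(\cZ_i^+)^c$ increase to $\R^d$. On $(\cZ_i^+)^c$,
all the $W_j$ with $j>i$ vanish, while $W\geq i$ on $\cZ_i^+$. So $W$ is continuous and tends to
infinity at infinity. It takes integer values outside the rings, and $W=i-1+W_i$ on $\cZ_i$.
Fix $\gamma\in(c,\theta)$. On $\cO$, we have $|\nabla W|\leq L$ and
$Q_\beta\leq(\sigma-(\theta-\gamma)\beta)|\nabla W|^2$. The last quantity never exceeds $\sigma L^2$, and it is
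nonpositive for $\beta\geq\bar\beta=\sigma/(\theta-\gamma)$. Thus
$K=\max\{L,\sigma L^2e^{\gamma\bar\beta}\}$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr} under $(H_2(\alpha))$ with $\alpha>c$]
Fix $\theta\in(c,\alpha)$, and set $r_i=b_i-\theta\delta_i\geq a_i+(\alpha-\theta)\delta_i$.
The rings $\cZ_i=\{r_i<|x|<b_i\}$ form an exhausting sequence, because $b_i\leq r_{i+1}$ and
$b_{i+1}\geq b_i+\alpha\delta_0$. Let $W_i(x)=(|x|-r_i)/(\theta\delta_i)$ on $\cZ_i$, extended by $0$ on
$\cZ_i^-$ and by $1$ on $\cZ_i^+$. On $\cZ_i$, we have
$|\nabla W_i|=1/(\theta\delta_i)\leq1/(\theta\delta_0)$ and, by $(H_2(\alpha))$ and since
$|x|\geq(\alpha-\theta)\delta_i$,
$$
\nabla U\cdot\nabla W_i\geq\frac1{\theta\delta_i^2}=\theta|\nabla W_i|^2,\qquad
\Delta W_i=\frac{d-1}{\theta\delta_i|x|}\leq\frac{(d-1)\theta}{\alpha-\theta}|\nabla W_i|^2.
$$
Lemma \ref{rings} applies with $\sigma=(d-1)\theta/(\alpha-\theta)$, and Theorem \ref{gen} concludes.
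\end{proof}

\begin{proof}[Proof of Theorem \ref{mr} under $(H_3(\alpha,\beta_0))$ with $\alpha>c$]
Let $W_i=(U-u_i)/(v_i-u_i)$ on $\cZ_i$, extended by $0$ on $\cZ_i^-$ and by $1$ on $\cZ_i^+$.
It is continuous, because $U=u_i$ on $\partial\cZ_i^-$ and $U=v_i$ on $\partial\cZ_i^+$.
It takes values in $[0,1]$, because $U$ has no critical point in $\cZ_i$ and so attains its extrema
over $\bar\cZ_i$ on $\partial\cZ_i\subset\partial\cZ_i^-\cup\partial\cZ_i^+$. On $\cZ_i$, we have
$|\nabla W_i|\leq\kappa_i/(v_i-u_i)\leq1/(\alpha\e_0)$ and, for $\beta\geq\beta_0$,
\begin{align*}
\Delta W_i-\beta\nabla U\cdot\nabla W_i=\frac{\Delta U-\beta|\nabla U|^2}{v_i-u_i}
&\leq(\beta_0-\beta)(v_i-u_i)|\nabla W_i|^2\\
&\leq\alpha(\beta_0-\beta)|\nabla W_i|^2.
\end{align*}
Lemma \ref{rings} applies with $\theta=\alpha$ and $\sigma=\alpha\beta_0$, and Theorem \ref{gen} concludes.
\end{proof}

\end{document}
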